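\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\textbf{#1.}}{\qquad $\Box$ \bigskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}
\title{The Karpelevi\v c Region for Prescribed Girth and Number of Disjoint Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

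\begin{abstract}
We study the set $\Theta_n(g,\nu)$ of eigenvalues of those $n\times n$ stochastic matrices whose digraph has no cycle shorter than $g$ and at most $\nu$ disjoint cycles. We determine this set for all $n$, $g$ and $\nu$, with an explicit equation for its outermost point on every ray. The case $g=1$, $\nu=n$ is the polar description of the Karpelevi\v c region due to Kirkland, Laffey and \v Smigoc, and the case $g=2$ gives the eigenvalue region of trace zero stochastic matrices in every order. We also show that the order of the matrix can be replaced by the largest number of vertices covered by disjoint cycles, and that the outer bound holds for the weighted independence polynomial of an arbitrary graph.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{stochastic} matrix is a square nonnegative matrix $T$ with all row sums $1$. Its \emph{digraph} has an arc from $i$ to $j$ when $T_{ij}>0$, and so records the possible moves of the Markov chain governed by $T$. Kolmogorov asked for the set $\Theta_n$ of all eigenvalues of $n\times n$ stochastic matrices. Dmitriev and Dynkin \cite{DD} gave a partial answer, and Karpelevi\v c \cite{Ka} a complete one, which was later restated more simply in \cite{Dj} and \cite{I}. Kirkland, Laffey and \v Smigoc \cite{KLS} sharpened this description by locating the boundary point on each ray. Their result uses the following terminology.

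\begin{definition}
Let $\F_n$ be the set of reduced fractions in $[0,1]$ with denominator at most $n$. Two consecutive elements $\frac pq<\frac rs$ of $\F_n$ form a \emph{Farey pair of order $n$}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{KLS}, in the form given in \cite{VG1}}]\label{thm:KLS}
Let $n\ge4$, let $(\frac pq,\frac rs)$ be a Farey pair of order $n$ with $q<s$, and let $\frac{2\pi p}{q}<\theta<\frac{2\pi r}{s}$. Put $d=\lfloor n/q\rfloor$, $\xi=q\theta-2\pi p$ and $\eta=(2\pi r-s\theta)/d$. Then the boundary point of $\Theta_n$ with argument $\theta$ is $\rho e^{\ii\theta}$, where $\rho$ is the positive solution of
$$\rho^{s/d}\sin\xi+\rho^{q}\sin\eta=\sin(\xi+\eta).$$
\end{theorem}

The order is the only feature of $T$ that enters Theorem \ref{thm:KLS}. The next example shows that a little information on the digraph can change the region considerably. Throughout, the cycles of a digraph are simple and directed, a loop is a cycle of length $1$, and disjoint means vertex--disjoint.

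\begin{example}\label{ex:small}{\rm
Suppose that $T$ is stochastic with trace zero, so that its digraph has no loops, and let $t$ be a nonreal eigenvalue of $T$. In order $4$ the spectrum is $1,\lambda,t,\bar t$ with $\lambda\ge-1$, and hence $\re t\le0$. In order $3$ we get $\re t=-\frac12$, so the region is not even star--shaped about the origin.
}\end{example}

We determine the region under two restrictions on the digraph.

\begin{definition}
Let $\Theta_n(g,\nu)$ be the set of eigenvalues of the stochastic matrices of order $n$ whose digraph has no cycle of length less than $g$, and no $\nu+1$ pairwise disjoint cycles.
\end{definition}

The first restriction says that $\operatorname{tr}T=\cdots=\operatorname{tr}T^{g-1}=0$. The second is vacuous once $\nu\ge\lfloor n/g\rfloor$; in particular $\Theta_n=\Theta_n(1,n)$. For $g=n$ only cyclic permutation matrices qualify, and the region consists of the $n$-th roots of unity. We therefore assume from now on that
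$$1\le g<n,\qquad 1\le\nu\le n/g.$$

\begin{definition}\label{def:R}
Let $\theta\in\R$. If $e^{\ii\ell\theta}=1$ for some $\ell\in\{g,\ldots,n\}$, put $R(\theta)=1$. Otherwise take the arguments of $e^{\ii g\theta},\ldots,e^{\ii n\theta}$ in $(0,2\pi)$. Let the smallest be $A$, attained by $e^{\ii a\theta}$, and let the largest be $2\pi-B$, attained by $e^{\ii b\theta}$. Put
$$d_a=\min\{\nu,\lfloor n/a\rfloor\},\quad d_b=\min\{\nu,\lfloor n/b\rfloor\},\quad \xi=A/d_b,\quad\eta=B/d_a.$$
If $\xi+\eta\ge\pi$, put $R(\theta)=0$. If $\xi+\eta<\pi$, let $R(\theta)$ be the solution $\rho\in(0,1)$ of
\begin{equation}\label{eq:R}
\rho^{b/d_a}\sin\xi+\rho^{a/d_b}\sin\eta=\sin(\xi+\eta).
\end{equation}
Finally, let $\Omega_n(g,\nu)=\{\rho e^{\ii\theta}:\theta\in\R,\ 0\le\rho\le R(\theta)\}$.
\end{definition}

The exponents $a$ and $b$ are unique and distinct. Indeed, if two of the listed points coincided, then $e^{\ii\theta}$ would have order at most $n-g$, and a multiple of that order would lie in $\{g,\ldots,n\}$. Equation \eqref{eq:R} has exactly one solution in $(0,1)$, since its left side increases from $0$ to $\sin\xi+\sin\eta$ there. Note also that $R(-\theta)=R(\theta)$. Our main result is the following.

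\begin{theorem}\label{thm:main}
Let $1\le g<n$ and $1\le\nu\le n/g$.
\begin{enumerate}
\item If $\nu\ge2$, then $\Theta_n(g,\nu)=\Omega_n(g,\nu)$.
\item The set $\Theta_n(g,1)$ is obtained from $\Omega_n(g,1)$ by deleting the interval $(0,1)$, together with the points $\rho e^{\pm\ii\theta}$ for which $\rho>0$, $0<\theta<\frac{\pi}{n-g}$ and
$$\rho^g\sin(n\theta)-\rho^n\sin(g\theta)<\sin((n-g)\theta).$$
\item The same sets are obtained if matrices of every order are allowed in the definition of $\Theta_n(g,\nu)$, provided that no family of disjoint cycles covers more than $n$ vertices.
\end{enumerate}
\end{theorem}

For $g=1$ and $\nu=n$, Lemma \ref{lem:farey} below shows that \eqref{eq:R} is the equation of Theorem \ref{thm:KLS}. Even in that case, part 3 gives the conclusion under a weaker hypothesis.

\begin{example}{\rm
Let $n=12$ and $\theta=\frac{5\pi}{8}$; this ray lies in the sector examined in \cite[Example 1.1]{KLS}. For $g\le10$ we find $a=10$, $A=\frac\pi4$, $d_a=1$, $b=3\lceil g/3\rceil$ and $B=\frac{b\pi}{24}$. Solving \eqref{eq:R} gives the following rounded values.
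$$\begin{array}{c|cccccc}
g&1,2,3&1,2,3&1,2,3&4,5,6&7,8,9&10\\
\nu&\lfloor12/g\rfloor&2&1&\lfloor12/g\rfloor&1&1\\ \hline
R(\theta)&0.985&0.980&0.969&0.970&0.942&0.922
\end{array}$$
Thus a stochastic matrix of order $12$ with the eigenvalue $0.975e^{5\pi\ii/8}$ must have a cycle of length at most $3$, and must have two disjoint cycles. There is such a matrix with no cycle shorter than $3$ and no three disjoint cycles.
}\end{example}

Some other special cases have been studied. The case $g=\nu=1$ amounts to Kirkland's eigenvalue region for Leslie matrices \cite{Ki}. The spectra of trace zero nonnegative matrices were characterised by Reams \cite{Re} in order $4$ and by Laffey and Meehan \cite{LM} in order $5$, and \cite{TM} treats girth at least $g\ge2$ in orders $n\le2g+1$. Kellogg and Stephens \cite{KS} showed that, in the Dmitriev--Dynkin bound near $1$, the order may be replaced by the length of the longest cycle. Recently Verbeken and Ginis gave two self--contained proofs of Theorem \ref{thm:KLS}, one by invariant polygons \cite{VG1} and one by cycles on a torus \cite{VG2}. Both proofs rewrite rows of the matrix in terms of the convex hull of an eigenvector. That step can create new cycles, so it is not available to us.

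We work instead with the graph that records which cycles of $T$ meet, and we allow it to be an arbitrary graph.

\begin{definition}
A \emph{weighted graph} is a finite simple undirected graph $G$ in which each vertex $v$ has a positive integer \emph{length} $\ell_v$ and a \emph{weight} $w_v\ge0$. It is of \emph{type} $(n,g,\nu)$ if all lengths are at least $g$, and every independent set has at most $\nu$ vertices and total length at most $n$. We write type $(n,g,\infty)$ when the bound $\nu$ is not imposed. The \emph{independence polynomial} of $G$ is
$$Z_G(x)=\sum_{I\text{ independent}}\ \prod_{v\in I}(-w_vx^{\ell_v}).$$
\end{definition}

\begin{theorem}\label{thm:graph}
Let $G$ be a weighted graph of type $(n,g,\nu)$ such that $Z_G$ has no root in $[0,1)$. Then $1/x\in\Omega_n(g,\nu)$ for every root $x$ of $Z_G$.
\end{theorem}

Section \ref{sec:farey} contains preliminaries. In Section \ref{sec:ind} we reduce Theorem \ref{thm:graph} to bipartite graphs and trees, and in Section \ref{sec:bd} we prove it. In Section \ref{sec:real} we construct the matrices that complete the proof of Theorem \ref{thm:main}. Neither Theorem \ref{thm:KLS} nor Karpelevi\v c's theorem is used in these proofs.

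\section{Farey Pairs and Half--Planes}\label{sec:farey}

We first express the parameters of Definition \ref{def:R} through Farey pairs. We use the standard fact that a Farey pair $(\frac pq,\frac rs)$ of order $n$ satisfies $qr-ps=1$ and $q+s>n$; see \cite[Chapter III]{HW}. Observe that $\nu\ge2$ forces $g\le n/2$.

\begin{lemma}\label{lem:farey}
Let $\nu\ge2$ and $R(\theta)<1$. After replacing $\theta$ by $-\theta$ if necessary, and reducing modulo $2\pi$, there is a Farey pair $(\frac pq,\frac rs)$ of order $n$ with $q<s$ and $\frac{2\pi p}q<\theta<\frac{2\pi r}s$. With $m=\lceil g/q\rceil$ we have
$$a=mq,\quad b=s,\quad A=m(q\theta-2\pi p),\quad B=2\pi r-s\theta,\quad d_b=1.$$
Moreover, for each $\ell\in\{g,\ldots,n\}$ and $k\in\Z$ there are integers $h,j$ for which one of the following holds:
\begin{align}
\ell&=js-hq,& 2\pi k-\ell\theta&=jB+hA/m,& j&\ge1,\ h\ge0;\label{eq:pos}\\
\ell&=hq-js,& 2\pi k-\ell\theta&=-jB-hA/m,& h&\ge m,\ j\ge0.\label{eq:neg}
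\end{align}
\end{lemma}

\begin{proof}
Since $2g\le n$, each of $1,\ldots,n$ has a multiple in $\{g,\ldots,n\}$. Hence $\theta/2\pi$, reduced modulo $1$, lies strictly between the members of a Farey pair. Their denominators are coprime and have sum greater than $2$, so they differ, and the reflection $\theta\mapsto2\pi-\theta$ allows us to take $q<s$. Then $s>n/2$, and both $s$ and $mq$ lie in $\{g,\ldots,n\}$.

Put $A'=m(q\theta-2\pi p)>0$ and $B'=2\pi r-s\theta>0$. As $qr-ps=1$, the vector $(\ell,k)$ is an integer combination of $(q,p)$ and $(s,r)$. As $0<\ell<q+s$, exactly one of the two coefficients is positive. This gives \eqref{eq:pos} or \eqref{eq:neg} with $A',B'$ in place of $A,B$; in \eqref{eq:neg} we have $h\ge m$ because $hq\ge\ell\ge g$. It follows that the least positive value of $\ell\theta-2\pi k$ is $A'$, attained at $\ell=mq$, and that the least positive value of $2\pi k-\ell\theta$ is $B'$, attained at $\ell=s$. These two values are $A$ and $B$ by definition.
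\end{proof}

In this setting, let $h(\ell)$ denote the least integer $h\ge0$ such that $s$ divides $\ell+hq$. Thus $h\ge h(\ell)$ in \eqref{eq:pos}.

\begin{lemma}\label{lem:deficit}
In the setting of Lemma \ref{lem:farey}, let $\ell_1,\ldots,\ell_k\ge g$ be integers with sum at most $n$. Let $K$ be a positive integer such that $Kq\le s$ or $K=m$. Then
$$\sum_{i=1}^k\max\left\{0,\,1-\frac{h(\ell_i)}{K}\right\}\le1.$$
\end{lemma}

\begin{proof}
Discarding the zero terms, we may assume that $k\ge1$ and that $h(\ell_i)<K$ for all $i$. Suppose first that $Kq\le s$. From $\ell_i+qh(\ell_i)\ge s$ and $n<q+s$ we get
$$q\sum_ih(\ell_i)\ge ks-n>(k-1)s-q\ge q\bigl((k-1)K-1\bigr).$$
Hence $\sum_ih(\ell_i)\ge(k-1)K$, which is the claim.

Now let $K=m$ and $s<mq$. Write $\ell_i=js-hq$ with $j\ge1$ and $0\le h\le m-1$, and note that $(m-1)q<g<s$. If $j=1$ and $h\ge1$, then $\ell_i\le s-q<g$, which is excluded. If $j=1$ and $h=0$, then $\ell_i=s$. If $j\ge2$, then $\ell_i>2s-g>s$. So every $\ell_i$ exceeds $n/2$, and $k=1$.
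\end{proof}

For $|\varphi|<\frac\pi2$ put $f(\varphi)=-\log\cos\varphi$ and
\begin{equation}\label{eq:H}
H(\varphi)=\{z\in\C:\re z-1\ge\tan\varphi\,\im z\}=\{z\in\C:\re(e^{\ii\varphi}z)\ge\cos\varphi\}.
\end{equation}
The sets $H(\varphi)$ are precisely the closed half--planes that omit $0$ and have $1$ on their boundary. The function $f$ is nonnegative and strictly convex. This convexity, which by the next lemma is that of $\log|z|$ as a function of $\arg z$ along a line, also plays a central role in \cite{VG1}. We write $\Log$ for the principal logarithm.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item Let $z\ne0$ and $\Log z=X+\ii Y$. Then $z\in H(\varphi)$ if and only if $|\varphi+Y|<\frac\pi2$ and $X\ge f(\varphi+Y)-f(\varphi)$, with equality exactly on the boundary line.
\item Let $z_1=e^{-\ii\xi}/r_1$ and $z_2=e^{\ii\eta}/r_2$, where $r_1,r_2,\xi,\eta>0$ and $\xi+\eta<\pi$. Then
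$$1=\lambda z_1+\mu z_2,\qquad\text{where}\quad\lambda=\frac{r_1\sin\eta}{\sin(\xi+\eta)},\quad\mu=\frac{r_2\sin\xi}{\sin(\xi+\eta)}.$$
The line through $z_1$ and $1$ bounds some $H(\varphi)$. We have $z_2\in H(\varphi)$ if and only if $\lambda+\mu\le1$, with equality exactly when $z_2$ is on that line.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, the condition \eqref{eq:H} reads $e^X\cos(\varphi+Y)\ge\cos\varphi$, and $|\varphi+Y|<\frac{3\pi}2$. The formula in 2 is the identity
\begin{equation}\label{eq:sine}
e^{-\ii\xi}\sin\eta+e^{\ii\eta}\sin\xi=\sin(\xi+\eta).
\end{equation}
The line misses $0$ because $z_1$ is not real, and the last assertion follows from $\mu\re(e^{\ii\varphi}z_2)=(1-\lambda)\cos\varphi$.
\end{proof}

\section{Roots of Independence Polynomials}\label{sec:ind}

Given a stochastic matrix $T$, let $G(T)$ be the weighted graph whose vertices are the cycles of the digraph of $T$, two cycles being adjacent when they meet. A cycle has its usual length, and its weight is the product of the entries of $T$ along it. Expanding the determinant gives the classical formula
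\begin{equation}\label{eq:det}
\det(I-xT)=Z_{G(T)}(x).
\end{equation}
This point of view goes back to Cartier and Foata \cite{CF}, and McMullen \cite{Mc} applied it to extremal problems for the Perron root.

Let $G$ be a weighted graph with vertex set $V$. For $U\subseteq V$ write $Z_U$ for the independence polynomial of the subgraph induced by $U$, and let $N[v]$ consist of $v$ and its neighbours. For $v\in U$ we have
\begin{equation}\label{eq:rec}
Z_U(x)=Z_{U-v}(x)-w_vx^{\ell_v}Z_{U\setminus N[v]}(x).
\end{equation}
We call $G$ \emph{admissible} if $Z_U(1)>0$ for all $U\subseteq V$. In that case we put $F_U=Z_U(x)/Z_U(1)$, and \eqref{eq:rec} becomes
\begin{equation}\label{eq:F}
F_U=(1+\kappa)F_{U-v}-\kappa\,x^{\ell_v}F_{U\setminus N[v]},\qquad\kappa=\frac{w_vZ_{U\setminus N[v]}(1)}{Z_U(1)}\ge0.
\end{equation}
The next lemma is well known from the work of Shearer \cite{Sh} and of Scott and Sokal \cite{SS}. We include the short proof.

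\begin{lemma}\label{lem:shearer}
A weighted graph $G$ is admissible if and only if $Z_G$ has no root in $[0,1]$. In that case $Z_G$ has no root with $|x|\le1$.
\end{lemma}

\begin{proof}
Suppose that $G$ is not admissible, and let $y\in(0,1]$ be the least positive number at which some $Z_U$ vanishes. All the numbers $Z_U(y)$ are nonnegative, so by \eqref{eq:rec} they do not increase as $U$ grows. Hence $Z_G(y)=0$.

Conversely, let $G$ be admissible and $|x|\le1$. By induction on $|U|$, \eqref{eq:F} shows that $|F_U|\ge|F_{U'}|$ whenever $U'\subseteq U$. Thus $|F_V|\ge|F_\emptyset|=1$.
\end{proof}

We now simplify $G$ while keeping one root fixed. Say that $G$ is \emph{represented on $k$ points} if its vertices are assigned nonempty subsets $S_v$ of a $k$-element set, in such a way that distinct vertices are adjacent exactly when their sets meet. Every graph has such a representation for some $k$: let $S_v$ consist of $v$ and the edges at $v$. The shifting of weights in the next proof is in the spirit of Motzkin and Straus \cite{MS}. The idea of deforming a determinant beyond the class of matrices while retaining a root appears in \cite{VG2}, for a different class of polynomials.

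\begin{lemma}\label{lem:bip}
Let $G$ be admissible, of type $(n,g,\nu)$ with $\nu=\infty$ allowed, and represented on $k$ points. Let $Z_G(x)=0$. Then $Z_{G'}(x)=0$ for some connected bipartite admissible $G'$ of the same type with at most $k$ edges.
\end{lemma}

\begin{proof}
Form a new graph whose vertex set $\V$ consists of the nonempty independent sets $I$ of $G$. Give $I$ the length $\sum_{v\in I}\ell_v$ and the set $S_I=\bigcup_{v\in I}S_v$, and join two vertices when their sets meet. Pairwise nonadjacent members of $\V$ are disjoint, and their union is independent in $G$. So the new graph has the same type as $G$.

For a weight vector $w$ on $\V$ put $\Phi(w)=(Z_\V(1),Z_\V(x))\in\R\times\C$. Let $W$ be the set of $w\ge0$ such that $Z_\V(x)=0$ and $Z_U(1)\ge0$ for all $U\subseteq\V$. Taking $|U|=1$ shows that all weights are at most $1$, so $W$ is compact. Giving the singletons their weights from $G$, and all other vertices weight $0$, produces a point of $W$ with $Z_\V(1)>0$.

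Order $\V$ as $v_1,v_2,\ldots$, and choose $w\in W$ for which $(Z_\V(1),w_{v_1},w_{v_2},\ldots)$ is lexicographically largest. By \eqref{eq:rec} we have $Z_U(1)\ge Z_\V(1)>0$ for all $U$. Hence every nonnegative weight vector close enough to $w$ with $Z_\V(x)=0$ belongs to $W$. Let $\V'$ be the support of $w$. At $w$ we have
$$\frac{\partial\Phi}{\partial w_v}=-z_v\,(1,\tau_v),\qquad z_v=Z_{\V\setminus N[v]}(1)>0,\quad\tau_v=x^{\ell_v}F_{\V\setminus N[v]}.$$
We establish three facts about the points $\tau_v\in\C$, $v\in\V'$.

\emph{(i) They are collinear.} Otherwise the vectors $(1,\tau_v)$ span $\R\times\C$ over $\R$. By the inverse function theorem, a small change of the positive weights would then increase $Z_\V(1)$ and keep $Z_\V(x)=0$.

\emph{(ii) Adjacent $u,v\in\V'$ have $\tau_u\ne\tau_v$.} Otherwise add $\varepsilon/z_u$ to $w_u$ and $-\varepsilon/z_v$ to $w_v$. No monomial of $\Phi$ contains $w_uw_v$, so $\Phi$ does not change. A small $\varepsilon$ of suitable sign increases the weight vector lexicographically, a contradiction.

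\emph{(iii) If $u,u'\in\V'$ are neighbours of $v\in\V'$, then $\tau_v$ is not strictly between $\tau_u$ and $\tau_{u'}$.} Suppose that $\tau_v=\lambda\tau_u+(1-\lambda)\tau_{u'}$ with $0<\lambda<1$ and $u\ne u'$. Add
$$\varepsilon\lambda/z_u,\qquad\varepsilon(1-\lambda)/z_{u'},\qquad-\varepsilon/z_v$$
to $w_u$, $w_{u'}$, $w_v$ respectively. The first order terms cancel. Since $\Phi$ is affine in each weight and $v$ is adjacent to $u$ and $u'$, the change in $\Phi$ is exactly
$$c\,\varepsilon^2\frac{\partial^2\Phi}{\partial w_u\partial w_{u'}},\qquad\text{where } c=\frac{\lambda(1-\lambda)}{z_uz_{u'}}>0.$$
If $u$ and $u'$ are adjacent, this is zero. If they are not, then $v^*=u\cup u'$ belongs to $\V$, with $\ell_{v^*}=\ell_u+\ell_{u'}$ and $N[v^*]=N[u]\cup N[u']$. Consequently
$$\frac{\partial\Phi}{\partial w_{v^*}}=-\frac{\partial^2\Phi}{\partial w_u\partial w_{u'}}.$$
In this case we also add $c\varepsilon^2$ to $w_{v^*}$. No further terms arise, because $v^*$ is adjacent to $u$ and $u'$, and is adjacent or equal to $v$.

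In both cases we have a curve through $w$, lying in $W$ for small $|\varepsilon|$, on which $\Phi$ is constant. The change in each weight that varies along it either has a nonzero linear term in $\varepsilon$, or equals $c\varepsilon^2$. So the first such weight can be increased, a contradiction.

Identify the line in (i) with $\R$. By (ii) and (iii), each nonisolated vertex $v$ of the graph induced on $\V'$ has $\tau_v$ either above the values at all its neighbours, or below all of them. Every edge joins vertices of opposite kinds, so this graph is bipartite. In particular no point lies in three of the sets $S_v$, $v\in\V'$. Each edge accounts for a point common to the sets at its ends, so there are at most $k$ edges. Finally, $Z_\V=Z_{\V'}$ is the product of the polynomials of the components, and we take for $G'$ a component whose polynomial vanishes at $x$.
\end{proof}

If we give up the bound $\nu$, then we can go further.

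\begin{theorem}\label{thm:tree}
Let $G$ be admissible of type $(n,g,\infty)$, and let $Z_G(x)=0$. Then $x$ is a root of the independence polynomial of an admissible tree of type $(n,g,\infty)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bip} we may assume that $G$ is connected and bipartite and, subject to this, has the least possible number $k$ of edges. Suppose that $G$ contains a cycle.

We use the weighted K\H{o}nig--Egerv\'ary theorem \cite[Section 21.1]{Sc}: in a bipartite graph, the least total length of a vertex cover equals the maximum of $\sum_ey_e$ over nonnegative integers $y_e$, indexed by the edges, with $\sum_{e\ni v}y_e\le\ell_v$ for all $v$. Take an optimal $y$. By alternately adding and subtracting a constant around the cycle, which is even, we can arrange that $y_e=0$ for one of its edges $e=uv$. The maximum is therefore the same for $G-e$ as for $G$. Independent sets are the complements of vertex covers, so $G-e$ is also of type $(n,g,\infty)$.

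As $G-e$ is connected, it is represented on its $k-1$ edges, each vertex being assigned the edges that contain it. Obtain $G^*$ from $G-e$ by adding a vertex with set $S_u\cup S_v$, length $\ell_u+\ell_v$ and weight $w_uw_v$. The independent sets of $G^*$ containing the new vertex correspond to those of $G-e$ containing both $u$ and $v$. Corresponding sets have the same total length, and their terms in $Z_{G^*}$ cancel. Hence $G^*$ is of type $(n,g,\infty)$ and $Z_{G^*}=Z_G$. By Lemma \ref{lem:shearer}, $G^*$ is admissible. It is represented on $k-1$ points, so Lemma \ref{lem:bip} contradicts the choice of $k$.
\end{proof}

\section{Boundary of the Region}\label{sec:bd}

In this section we prove Theorem \ref{thm:graph}. From now on we write
$$x=\rho^{-1}e^{-\ii\theta}=e^{\sigma-\ii\theta},\qquad0<\rho\le1,\qquad P(x)=\conv\{0,x^g,\ldots,x^n\}.$$
We start with $\nu=1$, where the problem is one of plane convexity.

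\begin{lemma}\label{lem:one}
Let $\nu=1$. Then $1\in P(x)$ if and only if $\rho\le R(\theta)$.
\end{lemma}

\begin{proof}
If $R(\theta)=1$, then one of $x^g,\ldots,x^n$ is real and at least $1$, so both statements hold. Assume that $R(\theta)<1$. The arguments of $x^g,\ldots,x^n$ lie in $[B,2\pi-A]$. If $A+B\ge\pi$, then $P(x)$ lies in a convex sector that omits $1$, and both statements fail.

Let $A+B<\pi$. By Lemma \ref{lem:H}, $1=\lambda x^a+\mu x^b$ with $\lambda,\mu>0$, and $\lambda+\mu\le1$ if and only if $\rho\le R(\theta)$. This proves sufficiency. For necessity, let $\rho$ be the largest number in $[R(\theta),1]$ with $1\in P(x)$. We must show that $\lambda+\mu\le1$ for this $\rho$.

We have $\rho<1$, since $1$ is an extreme point of the unit disc and no $e^{\ii\ell\theta}$ with $g\le\ell\le n$ equals $1$. Further, $1$ is on the boundary of $P(x)$. Otherwise $1=\sum_{\ell=g}^nc_\ell x^\ell$ with $c_\ell\ge0$ and $\sum c_\ell<1$, and then $1=\sum c_\ell y^\ell(x/y)^\ell\in P(x/y)$ for $y$ slightly greater than $1$.

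Small positive numbers are interior to $P(x)$, so a supporting line at $1$ misses $0$. Thus there is $c\in\C$ such that the numbers $y_\ell=\re(cx^\ell)$, $\ell\in\Z$, satisfy $y_0=1$ and $y_\ell\le1$ for $g\le\ell\le n$. The point $1$ lies strictly between two vertices $x^{a'}$ and $x^{b'}$ of $P(x)$ on this line. By the choice of $a$ and $b$, the cone spanned by these two vertices contains $x^a$ and $x^b$. Write $x^b=\lambda'x^{a'}+\mu'x^{b'}$ with $\lambda',\mu'\ge0$. Then $\lambda'+\mu'=y_b$, and
$$y_\ell=\lambda'y_{\ell+a'-b}+\mu'y_{\ell+b'-b}\qquad(\ell\in\Z).$$
Let $y^*=\sup_{\ell<g}y_\ell$, which is finite and at least $y_0=1$. For $\ell<g$ both indices on the right are less than $n$, so $y^*\le y_by^*$. Hence $y_b=1$, and in the same way $y_a=1$. Finally $1=y_0=\lambda y_a+\mu y_b=\lambda+\mu$.
\end{proof}

For the next three lemmas let $\nu\ge2$ and $R(\theta)<\rho<1$. We normalise $\theta$ as in Lemma \ref{lem:farey}, adopt the notation of that lemma, and put $d=d_a$. Our aim is to show that $x$ is not a root.

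Choose $0<\xi_1\le A$ and $0<\eta_1\le B/d$ with $\xi_1+\eta_1<\pi$, such that the solution $\rho_1\in(0,1)$ of
$$\rho_1^{s/d}\sin\xi_1+\rho_1^a\sin\eta_1=\sin(\xi_1+\eta_1)$$
is less than $\rho$. If $A+B/d<\pi$, take $(\xi_1,\eta_1)=(A,B/d)$, so that $\rho_1=R(\theta)$. Otherwise take a multiple of $(A,B/d)$ whose sum is just below $\pi$. This works because $\rho_1\to0$ as the sum increases to $\pi$.

Put $\sigma_1=-\log\rho_1>\sigma$, $\zeta_-=a\sigma_1-\ii\xi_1$ and $\zeta_+=s\sigma_1/d+\ii\eta_1$. By Lemma \ref{lem:H}, the points $e^{\zeta_-}$ and $e^{\zeta_+}$ lie on the boundary of one half--plane $H(\varphi_0)$. By the same lemma, the angles $\varphi_-=\varphi_0-\xi_1$ and $\varphi_+=\varphi_0+\eta_1$ lie in $(-\frac\pi2,\frac\pi2)$, and
\begin{equation}\label{eq:zeta}
\zeta_\pm=f(\varphi_\pm)-f(\varphi_0)+\ii(\varphi_\pm-\varphi_0).
\end{equation}
Since $f(\varphi_\pm)>f(\varphi_0)$, convexity gives $f'(\varphi_-)<0<f'(\varphi_+)$. Define
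$$D_\pm(\varphi)=f(\varphi)-f(\varphi_\pm)-f'(\varphi_\pm)(\varphi-\varphi_\pm),$$
$$C_\pm(\varphi)=\frac{D_\pm(\varphi)}{D_\pm(\varphi_\mp)},\qquad L_\pm(X+\ii Y)=\frac{f'(\varphi_\pm)Y-X}{D_\pm(\varphi_\mp)},\qquad\gamma_\pm=C_\pm(\varphi_0).$$
The maps $L_\pm$ are real--linear. The functions $C_\pm$ are convex and nonnegative, with $C_\pm(\varphi_\pm)=0$ and $C_\pm(\varphi_\mp)=1$. In particular $\gamma_++\gamma_-\le1$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item If $z\in H(\varphi)$, then $L_\pm(\Log z)\le C_\pm(\varphi)$.
\item Let $g\le\ell\le n$, and let $\zeta$ be any logarithm of $x^\ell$. Then $L_+(\zeta)>E_+(\ell)$ or $L_-(\zeta)>E_-(\ell)$, where
$$E_+(\ell)=d\gamma_++(1-\gamma_+)\frac{h(\ell)}m,\qquad E_-(\ell)=\begin{cases}\gamma_-&\text{if }q\mid\ell,\\1&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\Log z=X+\ii Y$. By Lemma \ref{lem:H},
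$$f'(\varphi_\pm)Y-X\le f'(\varphi_\pm)Y-f(\varphi+Y)+f(\varphi)=D_\pm(\varphi)-D_\pm(\varphi+Y)\le D_\pm(\varphi).$$

2. The equality in the last display, together with \eqref{eq:zeta}, gives $L_\pm(\zeta_\pm)=\gamma_\pm$ and $L_\pm(\zeta_\mp)=\gamma_\pm-1$. We have $\zeta=\ell\sigma+\ii(2\pi k-\ell\theta)$ for some $k\in\Z$.

In case \eqref{eq:pos} put $\zeta'=jd\zeta_+-\frac hm\zeta_-$. Then $\re\zeta'=\ell\sigma_1>\re\zeta$ and $\im\zeta'\le\im\zeta$. As $f'(\varphi_+)>0$, we get
$$L_+(\zeta)>L_+(\zeta')=jd\gamma_++\tfrac hm(1-\gamma_+)\ge E_+(\ell).$$
In case \eqref{eq:neg} put $\zeta'=\frac hm\zeta_--jd\zeta_+$. Then $\re\zeta'=\ell\sigma_1>\re\zeta$ and $\im\zeta'\ge\im\zeta$. As $f'(\varphi_-)<0$, we get
$$L_-(\zeta)>L_-(\zeta')=\tfrac hm\gamma_-+jd(1-\gamma_-)\ge E_-(\ell),$$
because $h\ge m$, and $j\ge1$ unless $q$ divides $\ell$.
\end{proof}

We think of $E_\pm(\ell_v)$ as the budget of a vertex $v$, and of $C_\pm(\varphi)$ as the cost of an edge labelled $\varphi$. For the graphs produced in Section \ref{sec:ind}, the budgets can always be met.

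\begin{lemma}\label{lem:label}
Suppose that either
\begin{enumerate}
\item[(a)] $d=\lfloor n/a\rfloor$ and $G$ is a tree of type $(n,g,\infty)$, or
\item[(b)] $d=\nu<\lfloor n/a\rfloor$ and $G$ is bipartite of type $(n,g,\nu)$.
\end{enumerate}
Let $V_+,V_-$ be the classes of a bipartition of $G$, in either order. Then the edges can be given labels $\varphi_e\in[\varphi_-,\varphi_+]$ such that
$$\sum_{e\ni v}C_+(\varphi_e)\le E_+(\ell_v)\quad(v\in V_+),\qquad\sum_{e\ni u}C_-(\varphi_e)\le E_-(\ell_u)\quad(u\in V_-).$$
\end{lemma}

\begin{proof}
We may assume that $G$ has an edge. We call the sums on the left the \emph{costs} of $v$ and $u$. Each class is independent, and so has total length at most $n$.

(a) Call $u\in V_-$ \emph{light} if $q\mid\ell_u$. A light vertex has length at least $mq=a$, so there are at most $d$ of them. Root the tree at a vertex $o\in V_+$. We claim that there is a labelling $\varphi^o$ in which
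\begin{itemize}
\item each $u\in V_-$ has cost at most $E_-(\ell_u)$,
\item the root has cost at most $d\gamma_+$, and
\item every other vertex of $V_+$ has cost at most $d\gamma_++1-\gamma_+$.
\end{itemize}

Label the edge from a vertex to its parent by $\varphi_-$ if the vertex is in $V_+$, by $\varphi_0$ if it is light, and by $\varphi_+$ otherwise. Then $u\in V_-$ has cost exactly $E_-(\ell_u)$, and the root has cost at most $d\gamma_+$. Any other vertex of $V_+$ has cost $1+k\gamma_+$, where $k$ is the number of its light children. This proves the claim, unless some $v_0\in V_+\setminus\{o\}$ has $d$ light children.

In that event all light vertices are children of $v_0$, and we change the labels on the path from $o$ to $v_0$. Put $\varphi^*=(1-\gamma_+)\varphi_-+\gamma_+\varphi_+$. By convexity, $C_+(\varphi^*)\le1-\gamma_+$ and $C_-(\varphi^*)\le\gamma_+$. On the path, label the edge from a vertex to its parent by $\varphi^*$ if the vertex is in $V_+$, and by $\varphi_0$ if it is in $V_-$. A vertex of $V_-$ on the path is not light, and its cost is now at most $\gamma_-+\gamma_+\le1$. A vertex of $V_+$ on the path has at most $d$ edges to children labelled $\varphi_0$, and its other edges to children are labelled $\varphi_+$. Its edge to its parent, if there is one, costs at most $1-\gamma_+$. The claim follows.

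By Lemma \ref{lem:deficit} with $K=m$, there are numbers $\delta_o\ge\max\{0,1-h(\ell_o)/m\}$, $o\in V_+$, with sum $1$. Put $\varphi_e=\sum_o\delta_o\varphi_e^o$. By convexity of $C_\pm$, each $u\in V_-$ has cost at most $E_-(\ell_u)$, and each $v\in V_+$ has cost at most
$$d\gamma_++(1-\gamma_+)(1-\delta_v)\le E_+(\ell_v).$$

(b) Here $n\ge(d+1)mq$, so $s>n-q\ge dmq$. By Lemma \ref{lem:deficit} with $K=dm$, the numbers $\delta_v=\max\{0,1-h(\ell_v)/(dm)\}$, $v\in V_+$, have sum at most $1$. Label every edge at $v\in V_+$ by $\delta_v\varphi_0+(1-\delta_v)\varphi_-$. By convexity, a vertex of $V_-$ has cost at most $\sum_v\delta_v\gamma_-\le\gamma_-$. Since $|V_-|\le\nu=d$, the cost of $v\in V_+$ is at most
$$d(\delta_v\gamma_++1-\delta_v)=d\gamma_++(1-\gamma_+)\,d(1-\delta_v)\le E_+(\ell_v),$$
as required.
\end{proof}

The labels provide half--planes that control the ratios $F_U/F_{U-v}$. Induction on these ratios is the standard way of finding regions free of roots of independence polynomials; see \cite{SS,PR,BCSV}. Here the half--plane varies from edge to edge.

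\begin{lemma}\label{lem:nonzero}
If $G$ is admissible and satisfies (a) or (b) of Lemma \ref{lem:label}, then $Z_G(x)\ne0$.
\end{lemma}

\begin{proof}
Fix a bipartition, and apply Lemma \ref{lem:label} to both orders of its classes. For adjacent $v$ and $u$, let $\varphi(v,u)$ be the label of the edge $vu$ in the labelling for which $v\in V_+$. By Lemma \ref{lem:L}, for each vertex $v$ and each logarithm $\zeta$ of $x^{\ell_v}$,
\begin{equation}\label{eq:budget}
L_+(\zeta)>\sum_uC_+(\varphi(v,u))\quad\text{or}\quad L_-(\zeta)>\sum_uC_-(\varphi(u,v)),
\end{equation}
where $u$ runs over the neighbours of $v$.

We prove two statements by induction on $|U|$. The first is that $F_U\ne0$. The second is that if $v\in U$ has a neighbour $v'\notin U$, then $Q(v,U)=F_U/F_{U-v}$ satisfies
\begin{equation}\label{eq:ind}
L_+(\Log Q(v,U))\le C_+(\varphi(v',v)),\qquad L_-(\Log Q(v,U))\le C_-(\varphi(v,v')).
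\end{equation}
Both are trivial for $U=\emptyset$. Let $v\in U$. Given a neighbour $v'\notin U$, put $\psi_+=\varphi(v,v')$ and $\psi_-=\varphi(v',v)$. If there is no such neighbour, put $\psi_\pm=\varphi_\pm$.

Let $u_1,\ldots,u_k$ be the neighbours of $v$ in $U$, and let $U_j=U\setminus\{v,u_1,\ldots,u_{j-1}\}$. By \eqref{eq:F},
$$Q(v,U)=1-\kappa(M-1),\qquad\text{where}\quad M=\frac{x^{\ell_v}F_{U\setminus N[v]}}{F_{U-v}}=\frac{x^{\ell_v}}{\prod_jQ(u_j,U_j)}.$$
Thus $\Log M+\sum_j\Log Q(u_j,U_j)$ is a logarithm of $x^{\ell_v}$. We apply \eqref{eq:budget} to it, and \eqref{eq:ind} to each $u_j\in U_j$ with its neighbour $v\notin U_j$. As $C_\pm\ge0$, we find that
\begin{equation}\label{eq:M}
L_+(\Log M)>C_+(\psi_+)\quad\text{or}\quad L_-(\Log M)>C_-(\psi_-).
\end{equation}

Suppose that $\im M\ge0$. By \eqref{eq:H}, the relation $M\in H(\varphi)$ then persists when $\varphi$ decreases. If $M\in H(\psi_+)$, then also $M\in H(\varphi_-)$, and Lemma \ref{lem:L} gives $L_+(\Log M)\le C_+(\psi_+)$ and $L_-(\Log M)\le0$. This contradicts \eqref{eq:M}. Hence $M$ lies in neither $H(\psi_+)$ nor $H(\varphi_+)$, and since $\kappa\ge0$, the point $Q(v,U)$ lies in both. Therefore $Q(v,U)\ne0$, and Lemma \ref{lem:L} gives
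$$L_+(\Log Q(v,U))\le0\le C_+(\psi_-),\qquad L_-(\Log Q(v,U))\le C_-(\psi_+).$$

Suppose that $\im M<0$. Now $M\in H(\varphi)$ persists when $\varphi$ increases, so $M\in H(\psi_-)$ would give $M\in H(\varphi_+)$, again contrary to \eqref{eq:M}. Hence $M$ lies in neither $H(\psi_-)$ nor $H(\varphi_-)$, and $Q(v,U)$ lies in both. Therefore $Q(v,U)\ne0$, and
$$L_+(\Log Q(v,U))\le C_+(\psi_-),\qquad L_-(\Log Q(v,U))\le0\le C_-(\psi_+).$$
In both cases $F_U\ne0$ and \eqref{eq:ind} holds. Taking $U=V$ completes the proof.
\end{proof}

We can now assemble the outer bound.

\bigskip
\begin{proof}[Proof of Theorem \ref{thm:graph}]
For $0<y<1$, replacing each $w_v$ by $y^{\ell_v}w_v$ turns $Z_G(x)$ into $Z_G(yx)$, and the resulting graph is admissible by Lemma \ref{lem:shearer}. Letting $y\to1$, we see that it suffices to treat admissible $G$. A root then has the form $x=\rho^{-1}e^{-\ii\theta}$ with $0<\rho<1$, and we must show that $\rho\le R(\theta)$.

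If $\nu=1$, then $G$ is complete. Hence $1=\sum_vw_vx^{\ell_v}$ with $\sum_vw_v<1$, and Lemma \ref{lem:one} applies.

Let $\nu\ge2$, and suppose that $\rho>R(\theta)$. Since $\bar x$ is also a root, we may normalise $\theta$ as in Lemma \ref{lem:farey}. If $d=\lfloor n/a\rfloor$, then Theorem \ref{thm:tree} allows us to take for $G$ an admissible tree of type $(n,g,\infty)$. Otherwise $d=\nu<\lfloor n/a\rfloor$, and Lemma \ref{lem:bip} allows us to take $G$ admissible and bipartite of type $(n,g,\nu)$. Either way, $Z_G(x)=0$ contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\section{Realisation}\label{sec:real}

It remains to construct matrices. As Example \ref{ex:small} indicates, it is not enough to realise the outermost point of each ray. It is enough, however, to use matrices of order at most $n$: adding a vertex with a single arc into the existing digraph creates no cycle, and adds the eigenvalue $0$. Applying this to a cycle of length $g<n$ shows that $0\in\Theta_n(g,\nu)$.

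Put $P_0(x)=\conv\{x^g,\ldots,x^n\}$.

\begin{lemma}\label{lem:comp}
Let $0<\rho\le1$ and $0\le\theta\le\pi$.
\begin{enumerate}
\item If $1\in P_0(x)$, then $\rho e^{\pm\ii\theta}\in\Theta_n(g,1)$.
\item If $(n-g)\theta\ge\pi$, then $P_0(x)=P(x)$.
\item If $0<(n-g)\theta<\pi$, then $1\in P_0(x)$ if and only if $1\in P(x)$ and $\rho^g\sin(n\theta)-\rho^n\sin(g\theta)\ge\sin((n-g)\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $1=\sum_{\ell=g}^nc_\ell x^\ell$ be a convex combination. Take $T_{1\ell}=c_\ell$ for $g\le\ell\le n$, $T_{i,i-1}=1$ for $2\le i\le n$, and all other entries zero. Every cycle passes through vertex $1$ and has length at least $g$, and $\det(I-xT)=1-\sum c_\ell x^\ell=0$.

2. If $0\notin P_0(x)$, then $x^g,\ldots,x^n$ lie in an open half--plane bounded by a line through $0$. Measured within that half--plane, their arguments decrease by $\theta$ at each step, and so $(n-g)\theta<\pi$.

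3. Let $\Lambda:\C\to\R$ be the real--linear map with $\Lambda(x^g)=\Lambda(x^n)=1$. By \eqref{eq:sine} with $\xi=n\theta$ and $\eta=-g\theta$, the stated inequality says that $\Lambda(1)\ge1$. The set $\{z:\Lambda(x^gz)\ge1\}$ is a half--plane $H(\varphi)$. By Lemma \ref{lem:H} its image under $\Log$ is convex, and this image contains $0$ and $(n-g)(\sigma-\ii\theta)$. Hence $\Lambda(x^\ell)\ge1$ for $g\le\ell\le n$, which proves necessity.

Conversely, let $1\in P(x)$ and $\Lambda(1)\ge1$. Then $P_0(x)$ contains a real number that is at least $1$. Also $1$ lies in the cone spanned by $x^g$ and $x^n$, so the number $1/\Lambda(1)\le1$ lies on the segment joining them. By convexity $1\in P_0(x)$.
\end{proof}

The next matrices are those of Johnson and Paparella \cite{JP}, with unequal weights as in \cite{VG1}, and with $q$ replaced by its multiple $a$.

\begin{lemma}\label{lem:JP}
In the setting of Lemma \ref{lem:farey}, let $d=d_a$. If
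\begin{equation}\label{eq:prod}
x^s=\prod_{j=1}^d\bigl(1-\kappa_j(x^a-1)\bigr)
\end{equation}
for some $\kappa_1,\ldots,\kappa_d\ge0$, then $1/x\in\Theta_n(g,\nu)$.
\end{lemma}

\begin{proof}
We have $d\le s$, since $s=n$ if $q=1$, while $d\le n/2<s$ otherwise. So we can choose $k_1,\ldots,k_d\in\{1,\ldots,a\}$ with sum $\min\{s,da\}$. Put $\alpha_j=1/(1+\kappa_j)$.

Take $d$ disjoint directed paths, indexed modulo $d$, each with $a$ vertices and with arcs of weight $1$. From the last vertex of path $j$ draw an arc of weight $1-\alpha_j$ to its first vertex, and an arc of weight $\alpha_j$ to the $k_{j+1}$-th vertex from the end of path $j+1$. If $s>da$, subdivide one of the latter arcs by $s-da$ new vertices, each with an outgoing arc of weight $1$.

This defines a stochastic matrix $T$ of order $\max\{s,da\}\le n$. Its cycles are disjoint $a$-cycles of weights $1-\alpha_j$ (absent when $\alpha_j=1$), and one $s$-cycle of weight $\prod_j\alpha_j$ that meets all of them. Since $a,s\ge g$ and $d\le\nu$, the matrix satisfies our restrictions. By \eqref{eq:det},
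$$\det(I-xT)=\prod_j\bigl(1-(1-\alpha_j)x^a\bigr)-x^s\prod_j\alpha_j,$$
and this vanishes by \eqref{eq:prod}.
\end{proof}

\begin{lemma}\label{lem:fill}
If $\nu\ge2$, then $\Omega_n(g,\nu)\subseteq\Theta_n(g,\nu)$.
\end{lemma}

\begin{proof}
Let $0<\rho\le R(\theta)$, and let $\vartheta\in[0,\pi]$ be the distance from $\theta$ to $2\pi\Z$. If $\vartheta=0$, let $J$ be a cyclic permutation matrix of order $g$. The stochastic matrix
$$\begin{pmatrix}J&0\\(1-\rho)I&\rho J\end{pmatrix}$$
has order $2g\le n$ and the eigenvalue $\rho$, and its only cycles are two $g$-cycles. If $\vartheta>0$ and $R(\theta)=1$, then $1\in P(x)$ and $\vartheta\ge\frac{2\pi}n\ge\frac\pi{n-g}$, so Lemma \ref{lem:comp} applies.

Now let $R(\theta)<1$, normalise $\theta$ as in Lemma \ref{lem:farey}, and put $d=d_a$. As $R(\theta)>0$, we have $A+B/d<\pi$. Let $H(\varphi)$ be the half--plane bounded by the line through $x^a=e^{a\sigma-\ii A}$ and $1$. By Lemma \ref{lem:H}, $\varphi-A>-\frac\pi2$, and the points $1-\kappa(x^a-1)$ with $\kappa\ge0$ are exactly the points
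$$\exp\bigl(f(\varphi+Y)-f(\varphi)+\ii Y\bigr),\qquad0\le Y<\tfrac\pi2-\varphi.$$
Since $x^s=e^{s\sigma+\ii B}$, Lemma \ref{lem:JP} applies as soon as there are $Y_1,\ldots,Y_d$ in this range, with sum $B$, for which
$$S=\sum_{j=1}^d\bigl(f(\varphi+Y_j)-f(\varphi)\bigr)$$
equals $s\sigma$.

By Lemma \ref{lem:H}, the inequality $\rho\le R(\theta)$ says that $e^{(s\sigma+\ii B)/d}\in H(\varphi)$. So $B/d$ is in the allowed range, and $S\le s\sigma$ at $(B/d,\ldots,B/d)$. Move from this point along the segment towards $(B,0,\ldots,0)$. If $B\ge\frac\pi2-\varphi$, then $S\to\infty$ as $Y_1\to\frac\pi2-\varphi$, and so $S$ takes the value $s\sigma$. By continuity, the only case left is
$$B<\tfrac\pi2-\varphi\qquad\text{and}\qquad f(\varphi+B)-f(\varphi)<s\sigma.$$

In this case $A+B<\pi$ and $x^s\in H(\varphi)$, so Lemma \ref{lem:H} gives $1\in\conv\{0,x^a,x^s\}\subseteq P(x)$. If we had $(n-g)\vartheta<\pi$, then $n\vartheta<2\pi$, and Definition \ref{def:R} would give $A+B=2\pi-(n-g)\vartheta>\pi$. Hence $(n-g)\vartheta\ge\pi$, and Lemma \ref{lem:comp} applies once more.
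\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Theta^*$ be the set of eigenvalues of the matrices allowed in part 3, so that $\Theta_n(g,\nu)\subseteq\Theta^*$. For such a matrix $T$, the graph $G(T)$ is of type $(n,g,\nu)$. The eigenvalues of $T$ lie in the closed unit disc, so $Z_{G(T)}$ has no root in $[0,1)$ by \eqref{eq:det}. Theorem \ref{thm:graph} gives $\Theta^*\subseteq\Omega_n(g,\nu)$. Together with Lemma \ref{lem:fill}, this proves parts 1 and 3 for $\nu\ge2$.

Let $\nu=1$. Then $\det(I-xT)=1-\sum_{\ell=g}^nc_\ell x^\ell$ with $c_\ell\ge0$, and $\sum c_\ell=1$ because $1$ is an eigenvalue. By part 1 of Lemma \ref{lem:comp}, both $\Theta^*$ and $\Theta_n(g,1)$ therefore consist of $0$ and the points $\rho e^{\pm\ii\theta}$, with $0<\rho\le1$ and $0\le\theta\le\pi$, for which $1\in P_0(x)$. For $\theta=0$ this condition means that $\rho=1$. For $\theta>0$, Lemma \ref{lem:one} and parts 2 and 3 of Lemma \ref{lem:comp} turn it into the description in part 2.
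\end{proof}

\begin{remark}{\rm
For $\nu\ge2$ the outer arcs can also be written in the polynomial form of Ito \cite{I}. Let $0<R(\theta)<1$ and $t=R(\theta)e^{\ii\theta}$, with $\theta$ as in Lemma \ref{lem:farey}. Lemma \ref{lem:H} gives $1=\beta t^{-a}+\alpha z$ with $\alpha,\beta>0$, $\alpha+\beta=1$ and $z^d=t^{-s}$. Hence
$$t^s(t^a-\beta)^d=\alpha^dt^{ad},\qquad a=q\lceil g/q\rceil,\quad d=\min\{\nu,\lfloor n/a\rfloor\}.$$
Thus the girth replaces $q$ by its least multiple that is at least $g$, and the number of disjoint cycles caps the exponent $d$.
}\end{remark}

We conclude by extending Example \ref{ex:small} to all larger orders.

\begin{corollary}
Let $n\ge4$. Outside the two sectors $0<|\arg t|<\frac{2\pi}n$, the eigenvalues of trace zero stochastic matrices of order $n$ are exactly the points of $\Theta_n$. For $0<\theta<\frac{2\pi}n$ and $\rho\ge0$, the number $\rho e^{\pm\ii\theta}$ is such an eigenvalue if and only if
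$$\rho^{n/d}\sin(2\theta)+\rho^2\sin\eta\le\sin(2\theta+\eta),\qquad d=\left\lfloor\frac n2\right\rfloor,\quad\eta=\frac{2\pi-n\theta}d.$$
For even $n$ this condition reads $\rho^2\cos(2\theta-\frac{2\pi}n)\le\cos\frac{2\pi}n$.
\end{corollary}

\begin{proof}
Compare the cases $(g,\nu)=(2,\lfloor n/2\rfloor)$ and $(g,\nu)=(1,n)$ of Theorem \ref{thm:main}. In both, $R(\theta)=1$ exactly when $e^{\ii\theta}$ is a root of unity of order at most $n$. For a Farey pair with $2\le q<s$, Lemma \ref{lem:farey} gives the same parameters in both cases. For the pair $(\frac01,\frac1n)$ and $g=2$, it gives $a=2$, $b=n$, $d_a=d$ and $\xi=2\theta$. Here $\xi+\eta<\pi$ for $n\ge5$, and the inequality follows from \eqref{eq:R}. For $n=4$ we have $\xi+\eta=\pi$ and $R(\theta)=0$, in agreement with the inequality. For even $n$ we have $n/d=2$ and $\eta=\frac{4\pi}n-2\theta$, which yields the last assertion.
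\end{proof}

\end{document}
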